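\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\comm}{Comm}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Tightness of Hecke neighbours]{A short proof of the tightness of Hecke neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka and Gonen Cohen showed that the Hecke neighbours of an ergodic measure of positive entropy for the geodesic flow on the modular surface form a uniformly tight family. We give a short and direct proof, which also yields an explicit bound for the mass in the cusp.

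The proof uses no compactification, joinings or weak limits. It rests on one inequality, for sets that meet each unit horocycle segment in a set of small diameter. The same inequality gives their theorem on the entropy of limits of Hecke neighbours, and hence their equidistribution theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Einsiedler, Fishman and Shapira asked what multiplication by an integer can do to a continued fraction with bounded partial quotients.

\begin{que}[{\cite[Question~5.7]{EFS}}]
Given a badly approximable number $\alpha$ and a finite block of positive integers, must some multiple $n\alpha$ contain this block infinitely many times among its partial quotients?
\end{que}

Aka and Gonen Cohen \cite{AGC} recently showed that the answer is yes for all $\alpha$ outside a set of Hausdorff dimension zero. Their main theorem is a non-escape of mass statement on the space of lattices. In this note we give a simpler proof of that theorem, and of its companion on entropy, with the hypotheses and conclusions unchanged.

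\subsection{Tightness and entropy}
\label{subsec:intro_hecke}

We follow the notation of \cite{AGC}. Let $G=\SL_2(\bbR)$ and $\Gamma=\SL_2(\bbZ)$, and view $X=G/\Gamma$ as the space of unimodular lattices in $\bbR^2$, with Haar probability measure $m_X$. The lattices with no non-zero vector shorter than $\varepsilon$ form a compact set $X(\varepsilon)$. Put
\[
 a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
 u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
 R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and let $A=\{a_t:t\in\bbR\}$ and $U=\{u(s):s\in\bbR\}$. These matrices satisfy
\begin{equation}
\label{eq:commutation}
 a_tu(s)=u(e^{2t}s)a_t,\qquad Ra_t=a_{-t}R.
\end{equation}

An element $r\in G$ lies in $\comm_G(\Gamma)$ if $\Gamma_r=\Gamma\cap r\Gamma r^{-1}$ has finite index in both $\Gamma$ and $r\Gamma r^{-1}$. In that case $X_r=G/\Gamma_r$ is a finite cover of $X$ in two $G$-equivariant ways:
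\[
 p_r(g\Gamma_r)=g\Gamma,\qquad q_r(g\Gamma_r)=gr\Gamma.
\]
Let $\mu$ be an $A$-invariant probability measure on $X$. A \emph{lift} of $\mu$ is an $A$-invariant probability measure $\lambda$ on some $X_r$ such that $(p_r)_*\lambda=\mu$, and $(q_r)_*\lambda$ is then called a \emph{Hecke neighbour} of $\mu$. We write $\cT(\mu)$ for the set of all Hecke neighbours, as $r$ and $\lambda$ vary, and $\langle\cT(\mu)\rangle$ for its convex hull.

\begin{theo}[Uniform tightness, {\cite[\S1.1]{AGC}}]
\label{theo:tightness}
If $\mu$ is an ergodic $A$-invariant probability measure on $X$ and $h_\mu(a_1)>0$, then $\cT(\mu)$ is uniformly tight:
\[
 \lim_{\varepsilon\to0}\ \sup_{\nu\in\cT(\mu)}\nu\bigl(X\setminus X(\varepsilon)\bigr)=0.
\]
\end{theo}

\begin{theo}[Entropy of limits, {\cite[\S1.1]{AGC}}]
\label{theo:entropy}
For $\mu$ as above, let $\nu$ be a probability measure in the weak closure of $\langle\cT(\mu)\rangle$. Then $a_1$ has positive entropy with respect to almost every $A$-ergodic component of $\nu$.
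\end{theo}

The proof of Theorem~\ref{theo:tightness} in \cite{AGC} is by compactness. Ours bounds the supremum explicitly by the concentration of $\mu$ on horocycle arcs of length $4\varepsilon^2$; see \eqref{eq:cusp_bound}.

A lower bound on entropy does not by itself prevent escape of mass. By \cite[Theorem~5.1]{ELMV} some mass survives in the limit if the entropies stay uniformly above half the maximal value, but this threshold is sharp \cite{Kadyrov,Kim}. Our argument is closer in spirit to the non-divergence estimates along unipotent orbits of Dani \cite{Dani} and, for fractal measures, of Kleinbock, Lindenstrauss and Weiss \cite{KLW}. The latter assume doubling and decay properties of the measure on the orbit. Here the absence of atoms will suffice, because the measures are $A$-invariant.

\subsection{Equidistribution in the \texorpdfstring{$p$}{p}-adic extension}
\label{subsec:intro_padic}

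For a prime $p$, let
\[
 Y_p=\bigl(\PGL_2(\bbR)\times\PGL_2(\bbQ_p)\bigr)/\PGL_2(\bbZ[1/p]),
 \qquad K_p=\PGL_2(\bbZ_p).
\]
The group $G$ acts on $Y_p$ through the real factor, while $K_p$ and $b=\diag(p,1)$ act through the $p$-adic factor. The quotient map $\pi:Y_p\to K_p\backslash Y_p\simeq X$ is proper and $G$-equivariant \cite[\S4.1]{EFS}.

\begin{theo}[{\cite[\S1.2]{AGC}}]
\label{theo:equidistribution}
For $\mu$ as in Theorem~\ref{theo:tightness}, let $\sigma$ be an $A$-invariant probability measure on $Y_p$ with $\pi_*\sigma=\mu$, and put $\nu_k=\pi_*b^k_*\sigma$. Then $\frac1N\sum_{k=0}^{N-1}\nu_k\to m_X$, and $\nu_k\to m_X$ as $k\to\infty$ along a set of natural density one.
\end{theo}

This is an analogue of a theorem of Johnson and Rudolph \cite{JR}, of the kind proposed in \cite[Conjecture~9.2]{Einsiedler}. Shi \cite{Shi} had earlier obtained results of this type under the assumption that no mass escapes. The applications to continued fractions and to the $p$-adic Littlewood conjecture are derived from Theorem~\ref{theo:equidistribution} in \cite{AGC}, and we do not repeat them.

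\subsection{Outline of the proof and plan of the paper}

Positive entropy allows us to write $\mu$ as an average of non-atomic measures on unit horocycle segments. A Hecke neighbour is an average of \emph{the same} measures on $[0,1]$, with the same weights, placed on other segments. So if a set meets every unit segment in a set of small diameter, then it has small measure for all Hecke neighbours at once. We call such a set \emph{thin}. A $2\times2$ determinant shows that one half of the cusp becomes thin after translation by an element of $A$, and the rotation $R$ takes care of the other half. This proves Theorem~\ref{theo:tightness}. Theorem~\ref{theo:entropy} follows because a measure of zero entropy gives definite mass to arbitrarily thin open sets.

Two observations behind this argument come from \cite{AGC}. One is that, by Hopf's argument, a lift behaves along horocycles as $\mu$ does (see \cite[\S2.3]{AGC} and the remark there attributed to Lindenstrauss). The other is that $A$-invariance pushes short vectors towards the coordinate axes, whereas horocycles shear them away. In \cite{AGC} these are combined by building averaging operators from leafwise measures, transferring a Radon--Nikodym identity to joinings on $X\times X$, compactifying the second factor in the Chabauty topology, showing that the identity survives weak limits, and examining the limit on the boundary. The estimate for thin sets (Proposition~\ref{prop:thin}) replaces all of these steps.

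Beyond textbook ergodic theory, Theorems~\ref{theo:tightness} and~\ref{theo:entropy} need only the classical relation between entropy and conditional measures on horocycles, which is also used in \cite{AGC}. We prove them in Section~\ref{sec:main}, and deduce Theorem~\ref{theo:equidistribution} in Section~\ref{sec:arithmetic}.

\subsection*{AI declaration}
This note was written by Claude, an AI system made by Anthropic.

\section{Thin sets and Hecke neighbours}
\label{sec:main}

\noindent From now on $\mu$ is an ergodic $A$-invariant probability measure on $X$ with $h_\mu(a_1)>0$.

\subsection{Measures on horocycle segments}

A \emph{flow box} is an open subset of $X$ of the form $\{u(s)w:w\in D,\ 0<s<\ell\}$ on which $(w,s)$ are coordinates, where $D$ is a small disc transverse to the $U$-orbits and $\ell\le1$. Its \emph{plaques} are the segments on which $w$ is constant. The classical fact that we need is the following.

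\begin{prop}[{see \cite[Theorems~6.3 and~7.6]{EL}}]
\label{prop:classical}
Let $\rho$ be an $A$-invariant probability measure on $X$.
\begin{enumerate}
\item[(a)] If $\rho$ is ergodic and $h_\rho(a_1)>0$, then in any flow box almost all the conditional measures of $\rho$ on the plaques are non-atomic.
\item[(b)] If $h_\rho(a_1)=0$, then some conull Borel set $S$ satisfies $S\cap u(s)S=\varnothing$ for all $s\neq0$.
\end{enumerate}
\end{prop}

Since \cite{EL} is phrased in terms of leafwise measures, we spell out the translation. These are Radon measures $\rho_x$ on $\bbR$ with $\rho_x([-1,1])=1$, defined measurably on a conull Borel set $X_0$. The conditional measure on the plaque through almost every $x$ is a normalised restriction of $\rho_x$, transported by $s\mapsto u(s)x$. If $x$ and $u(s)x$ lie in $X_0$, then $\rho_x$ is proportional to the translate of $\rho_{u(s)x}$ by $s$ \cite[Theorem~6.3]{EL}. For each $t$ and almost every $x$, the measure $\rho_{a_tx}$ is proportional to the dilate of $\rho_x$ by $e^{2t}$ \cite[Lemma~7.16]{EL}. Finally, by \cite[Theorem~7.6]{EL},
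\[
 h_\rho(a_1)=0\iff\rho_x\text{ is finite a.e.}\iff\rho_x=\delta_0\text{ a.e.}
\]
For (b) take $S=\{x\in X_0:\rho_x=\delta_0\}$. In case (a), ergodicity makes $\rho_x$ infinite almost everywhere, so $\rho_{a_{-n}x}(\{0\})=\rho_x(\{0\})/\rho_x([-e^{2n},e^{2n}])\to0$. Integrating gives $\rho_x(\{0\})=0$ almost everywhere. The atoms of the conditional measures therefore form a $\rho$-null set, which is (a). Leafwise measures will not appear again.

\medskip

Cover $X$ by countably many flow boxes, and assign each point to the first box containing it. Disintegrating $\mu$ along the resulting pieces of plaques, we obtain a probability space $(W,\eta)$, points $x_w\in X$, and \emph{non-atomic} probability measures $\kappa_w$ on $[0,1]$, both measurable in $w$, such that
\begin{equation}
\label{eq:segments}
 \int_X f\,d\mu=\int_W\int_0^1 f(u(s)x_w)\,d\kappa_w(s)\,d\eta(w)
 \qquad\text{for all Borel }f\ge0.
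\end{equation}
Fix such a decomposition, and define
\[
 \omega_\mu(\delta)=\int_W\ \sup_{t\in\bbR}\kappa_w([t,t+\delta])\,d\eta(w).
\]
Each $\kappa_w$ has a uniformly continuous distribution function, so by dominated convergence
\begin{equation}
\label{eq:modulus}
 \omega_\mu(\delta)\to0\qquad\text{as }\delta\to0.
\end{equation}

\subsection{Thin sets}

\begin{defn}
A set $E\subset X$ is \emph{$\delta$-thin} if $E\cap u(s)E=\varnothing$ whenever $\delta<s\le1$. Equivalently, for every $z\in X$ the set $\{s\in[0,1]:u(s)z\in E\}$ lies in an interval of length $\delta$.
\end{defn}

\begin{prop}
\label{prop:thin}
If $\nu\in\cT(\mu)$ and $E$ is a $\delta$-thin Borel set, then $\nu(E)\le\omega_\mu(\delta)$.
\end{prop}

\begin{proof}
Write $\nu=(q_r)_*\lambda$ for a lift $\lambda$. Since $\mu$ is ergodic, almost every ergodic component of $\lambda$ is again a lift, so we may assume that $\lambda$ is ergodic. Consider its set of backward generic points,
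\[
 B=\Bigl\{y\in X_r:\ \lim_{T\to\infty}\frac1T\int_0^Tf(a_{-t}y)\,dt=\lambda(f)
 \text{ for all }f\in C_c(X_r)\Bigr\}.
\]
This is an $A$-invariant Borel set, and $\lambda(B)=1$ by the ergodic theorem. It is also $U$-invariant, because $a_{-t}u(s)y=u(e^{-2t}s)a_{-t}y$ and each $f$ is uniformly continuous. Integrating the limit in the definition shows that $\lambda$ is the only $A$-invariant probability measure carried by $B$.

For $x\in X$, let $\lambda_x$ be the uniform probability measure on the finite set $B\cap p_r^{-1}(x)$, or zero if this set is empty. It depends measurably on $x$, since $p_r$ is a finite covering. The invariance of $B$ gives
\begin{equation}
\label{eq:equivariance}
 \lambda_{gx}=g_*\lambda_x\qquad\text{for \emph{every} }x\in X\text{ and }g\in AU.
\end{equation}
Hence $\int\lambda_x\,d\mu(x)$ is $A$-invariant. It is carried by $B$ and has total mass $\mu(p_r(B))=1$, so it equals $\lambda$. Now apply \eqref{eq:segments} to the function $x\mapsto\lambda_x(q_r^{-1}E)$, and use \eqref{eq:equivariance}, the equivariance of $q_r$, and Fubini's theorem:
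\begin{align*}
 \nu(E)&=\int_W\int_0^1\lambda_{u(s)x_w}(q_r^{-1}E)\,d\kappa_w(s)\,d\eta(w)\\
 &=\int_W\int_{X_r}\kappa_w\bigl(\{s\in[0,1]:u(s)q_r(y)\in E\}\bigr)\,d\lambda_{x_w}(y)\,d\eta(w).
\end{align*}
The set in braces lies in an interval of length $\delta$, so this is at most $\omega_\mu(\delta)$.
\end{proof}

\begin{rem}
The $U$-invariance of $B$ is Hopf's classical observation. Spreading a measure uniformly over finite fibres is a standard device for finite-to-one extensions; see for example \cite[\S13]{Sarig} and \cite{Yoo}.
\end{rem}

\subsection{The cusp}

Let $C_\varepsilon$ be the Borel set of lattices in $X$ that contain a non-zero vector $v=(v_1,v_2)$ with $|v_1|\le|v_2|\le\varepsilon$. Since $R$ exchanges the coordinates up to sign,
\begin{equation}
\label{eq:halves}
 X\setminus X(\varepsilon)\subset C_\varepsilon\cup R^{-1}C_\varepsilon.
\end{equation}

\begin{lem}
\label{lem:cusp}
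If $0<\varepsilon<\frac12$ and $e^{2t}=2\varepsilon^2$, then $a_tC_\varepsilon$ is $4\varepsilon^2$-thin.
\end{lem}

\begin{proof}
Suppose that $z$ and $u(s)z$ both lie in $C_\varepsilon$, with corresponding vectors $v\in z$ and $v'\in u(s)z$. As $u(s)v$ and $v'$ belong to the same unimodular lattice,
\[
 \det\bigl(u(s)v,\,v'\bigr)=v_2v_2'\Bigl(s+\frac{v_1}{v_2}-\frac{v_1'}{v_2'}\Bigr)
\]
is an integer. If it is zero then $|s|\le2$, and otherwise $|s|\ge\varepsilon^{-2}-2$. By \eqref{eq:commutation}, replacing $C_\varepsilon$ by $a_tC_\varepsilon$ multiplies these return times $s$ by $2\varepsilon^2$. Their absolute values become either at most $4\varepsilon^2$ or at least $2-4\varepsilon^2>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tightness}]
Let $\nu\in\cT(\mu)$, and take $\varepsilon$ and $t$ as in Lemma~\ref{lem:cusp}. Since $\nu$ is $A$-invariant, Proposition~\ref{prop:thin} gives
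\[
 \nu(C_\varepsilon)=\nu(a_tC_\varepsilon)\le\omega_\mu(4\varepsilon^2).
\]
By \eqref{eq:commutation}, $R_*\mu$ is also $A$-invariant and ergodic, with entropy $h_\mu(a_{-1})=h_\mu(a_1)>0$. Moreover $R_*\nu\in\cT(R_*\mu)$, because $p_r$ and $q_r$ commute with $R$. Applying the same bound to $R_*\nu$ and using \eqref{eq:halves}, we obtain
\begin{equation}
\label{eq:cusp_bound}
 \nu\bigl(X\setminus X(\varepsilon)\bigr)\le\omega_\mu(4\varepsilon^2)+\omega_{R_*\mu}(4\varepsilon^2).
\end{equation}
The right-hand side does not depend on $\nu$, and tends to zero with $\varepsilon$ by \eqref{eq:modulus}.
\end{proof}

\begin{rem}
Any decomposition of the form \eqref{eq:segments} may be used in \eqref{eq:cusp_bound}. For $\mu=m_X$ we can take $(W,\eta)=(X,m_X)$ and $x_w=w$, with every $\kappa_w$ equal to Lebesgue measure. The bound is then $8\varepsilon^2$, which has the same order as the true value $m_X(X\setminus X(\varepsilon))=3\varepsilon^2/\pi$.
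\end{rem}

\subsection{Entropy of the limit measures}

\begin{proof}[Proof of Theorem~\ref{theo:entropy}]
For an open set $O$, the condition $\nu(O)\le\omega_\mu(\delta)$ is preserved by convex combinations and weak limits. By Proposition~\ref{prop:thin}, our $\nu$ therefore satisfies it for every $\delta$-thin open set $O$.

Suppose that the ergodic components of $\nu$ with zero entropy have total weight $c>0$. Their normalised average $\rho$ satisfies $c\rho\le\nu$ and $h_\rho(a_1)=0$. Take $S$ as in Proposition~\ref{prop:classical}(b), and a compact set $K\subset S$ with $\rho(K)>0$.

For every $\delta\in(0,1)$, some open neighbourhood of $K$ is $\delta$-thin. Otherwise there would be $z_n\in X$ and $s_n\in[\delta,1]$ such that the distances from $z_n$ and $u(s_n)z_n$ to $K$ tend to zero. A convergent subsequence would give $z\in K$ and $s\ge\delta$ with $u(s)z\in K$, contrary to the choice of $S$. Hence $0<c\rho(K)\le\nu(K)\le\omega_\mu(\delta)$ for every $\delta\in(0,1)$, which contradicts \eqref{eq:modulus}.
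\end{proof}

\section{The arithmetic application}
\label{sec:arithmetic}

\noindent For completeness we deduce Theorem~\ref{theo:equidistribution}, in the notation of Section~\ref{subsec:intro_padic}. Up to small changes, this deduction is that of \cite[\S\S3.1--3.2]{AGC}.

\subsection{Translates as Hecke neighbours}

\begin{lem}
\label{lem:translates}
Each $\nu_k$ belongs to $\langle\cT(\mu)\rangle$.
\end{lem}

\begin{proof}
The group $H=K_p\cap b^{-k}K_pb^k$ has finite index in both $K_p$ and $b^{-k}K_pb^k$. So $\pi$ and $\pi\circ b^k$ descend to finite-to-one $G$-equivariant maps $P,Q:H\backslash Y_p\to X$. They send the image $\bar\sigma$ of $\sigma$ to $\mu$ and $\nu_k$ respectively.

The space $H\backslash Y_p$ is the union of the finitely many orbits $Gy$ with $P(y)=\Gamma$. Fix such a $y$ and write $Q(y)=r\Gamma$. As the fibres are finite, the stabiliser of $y$ has finite index in both $\Gamma$ and $r\Gamma r^{-1}$. Thus $r\in\comm_G(\Gamma)$, and on $Gy$ the maps $P$ and $Q$ are the compositions of $gy\mapsto g\Gamma_r$ with $p_r$ and $q_r$. If $\bar\sigma(Gy)>0$, then $P$ sends the normalised restriction of $\bar\sigma$ to $Gy$ to $\mu$, by ergodicity. Hence $Q$ sends it to an element of $\cT(\mu)$. Summing over the orbits proves the lemma.
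\end{proof}

\subsection{Convergence to Haar measure}

We use the following case of Lindenstrauss's theorem \cite[Theorem~1.1]{Lindenstrauss}: \emph{if a probability measure on $Y_p$ is invariant under $A$ and $b$, and almost all of its $A$-ergodic components have positive entropy, then it is $G$-invariant.} That theorem applies because $Y_p$ is a quotient of $G\times\PGL_2(\bbQ_p)$ by a discrete subgroup meeting the second factor trivially, and $b$-invariance implies recurrence under that factor.

\begin{proof}[Proof of Theorem~\ref{theo:equidistribution}]
By Lemma~\ref{lem:translates}, Theorem~\ref{theo:tightness} and the properness of $\pi$, the averages $\frac1N\sum_{k=0}^{N-1}b^k_*\sigma$ are uniformly tight. Any limit point $\theta$ is thus a probability measure, invariant under $A$ and $b$. The $A$-ergodic components of $\theta$ have those of $\pi_*\theta$ as factors, so almost all of them have positive entropy by Theorem~\ref{theo:entropy}. Hence $\theta$ is $G$-invariant and $\pi_*\theta=m_X$. This proves the first assertion.

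For $f\in C_c(X)$ put $F_T=\bigl|\frac1T\int_0^Tf\circ a_t\,dt-m_X(f)\bigr|$, a bounded continuous function. The $A$-invariance of $\nu_k$ and the first assertion give
\[
 \limsup_{N\to\infty}\frac1N\sum_{k=0}^{N-1}|\nu_k(f)-m_X(f)|
 \le\lim_{N\to\infty}\frac1N\sum_{k=0}^{N-1}\nu_k(F_T)=m_X(F_T).
\]
Since $m_X$ is $A$-ergodic, $m_X(F_T)\to0$ as $T\to\infty$. So if $(f_j)$ is dense in the unit ball of $C_c(X)$, the bounded non-negative sequence $\sum_j2^{-j}|\nu_k(f_j)-m_X(f_j)|$ has Ces\`aro limit zero. It therefore tends to zero along a set of density one \cite[Theorem~1.20]{Walters}, which is the second assertion.
\end{proof}

\end{document}
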